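# Two quantifiers in the hyperdegrees with the hyperjump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnes proved that the ∃∀ theory of the hyperdegrees below Kleene's $\mathcal O$ is decidable in the language $\{\le,\vee,0,1\}$. We show that decidability survives three simultaneous enlargements: adding the hyperjump, letting the universal quantifiers range over all hyperdegrees, and adding existential quantifiers over arbitrary relations on the hyperdegrees below $\mathcal O$. The first-order part of this problem is NEXPTIME-complete, as is Barnes's theory. The remaining bound on the existential quantifiers cannot be dropped: the ∃∀ theory of the hyperdegrees with join and hyperjump is undecidable.

## 1. Introduction

Throughout, *degree* means hyperdegree. Let $\mathcal D$ be the set of degrees, $x'$ the hyperjump of $x$, and $x^{(n)}$ its $n$th iterate. Thus $0'$ is the degree of $\mathcal O$. Put $I=[0,0']$. For a real $X$ of degree $x$ let $\rho(x)=\omega_1^X$, and write $x\preceq y$ for $\rho(x)\le\rho(y)$.

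### Known results

Kjos-Hanssen and Shore [KS] proved that the ∃∀ theory of $(\mathcal D,\le)$ is decidable and that its three-quantifier theory is not. Barnes proved that the ∃∀ theories of $(\mathcal D,\le,\vee,0)$ [B1] and of $(I,\le,\vee,0,1)$ [B2] are decidable. To my knowledge these are the strongest previous decidability results for the hyperdegrees. None of them allows the hyperjump.

For the Turing degrees with order, join and Turing jump, the existential theory is decidable (Montalbán [M]) and the ∃∀ theory is undecidable (Shore and Slaman [SS2]). These results do not transfer directly, because the hyperjump obeys additional laws, such as (1) below.

### New results

A **bounded sentence** is one of the form
$$\exists R_1\cdots\exists R_l\ \ \exists x_1,\dots,x_n\le 0'\ \ \forall y_1,\dots,y_m\ \ \varphi .$$
Here $\varphi$ is quantifier-free in $\{\le,\vee,0,{}',\preceq,R_1,\dots,R_l\}$, the $y_j$ range over all of $\mathcal D$, and the $R_i$ range over arbitrary relations on $I$ of specified arities. An atom $R_i(\bar t)$ is false if one of its arguments lies outside $I$.

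**Theorem A.** Truth of bounded sentences in $\mathcal D$ is decidable.

The main theorem of [B2] is the special case with no $R_i$, no $\preceq$, no hyperjump except in the constant $0'$, and all $y_j$ restricted to $I$. Theorem A also shows that the existential theory of $(\mathcal D,\le,\vee,0,{}',\preceq)$ is decidable.

**Theorem B.** Truth of bounded sentences without relation variables is NEXPTIME-complete. So is the ∃∀ theory of $(I,\le,\vee,0,1)$.

**Theorem C.** The ∃∀ theory of $(\mathcal D,\le,\vee,{}')$ is undecidable. Hence the bound on the $x_i$ cannot be removed from Theorem A, even without relation variables.

**Theorem D.** Suppose $b>0$ and $x'\le b$ for all $x<b$, as holds for $b=0^{(n)}$ with $n\ge1$. Then $[0,b]$ and $I$ satisfy the same sentences $\exists\bar R\,\exists\bar x\,\forall\bar y\,\psi$, where $\psi$ is quantifier-free in $\{\le,\vee,0,1,\bar R\}$. This common set of sentences is decidable.

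The main step towards Theorem A is an extension theorem for embeddings that preserve the hyperjump (Theorem 7).

### Sources of ideas

The forcing in Section 3 is a variant of almost disjoint coding and of Kumabe–Slaman forcing [SS1]. Its compactness argument follows Shore–Slaman and Reimann–Slaman; see [B1] and [JaS] for its use over ω-models. Proposition 4 follows the strategy of Jockusch and Slaman [JoS], adding free generators and then one coding real. For the interval $I$, that proposition is due to Barnes [B2]. Section 5.2 adapts Ramsey's method for deciding universal relational sentences.

## 2. Preliminaries

A *semilattice* is an upper semilattice with a least element. An *embedding* is an injective map preserving joins and the least element. Suppose $P\subseteq V$ are semilattices with the same least element and the same greatest element $1$. We call $V$ an *almost end extension* of $P$ if $P\setminus\{1\}$ is downward closed in $V$. For finite $P$ and $v\in V$, let $v_*$ be the largest element of $P$ below $v$.

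We use two known results about hyperdegrees.

**Spector's criterion** [Sa, II.7]. If $x\le y$, then $x'\le y'$ and $\rho(x)\le\rho(y)$. Moreover, in this case $\rho(x)<\rho(y)$ if and only if $x'\le y$.

**Initial segment theorem** (Barnes [B2]). Every finite lattice with $0\neq1$ is isomorphic to a subsemilattice of $I$ of which $I$ is an almost end extension.

As noted at the end of Section 2 of the arXiv version of [B2], the same holds with $[0,b]$ in place of $I$, for any $b\ge0'$. We use that version only for Theorem D.

Spector's criterion gives
$$a\le x\ \text{ and }\ a'\not\le x\quad\Longrightarrow\quad \rho(x)=\rho(a)\ \text{ and }\ x'=x\vee a'. \tag{1}$$
Indeed, $\rho(x)=\rho(a)<\rho(x\vee a')$, so $x'\le x\vee a'$. The reverse inequality is monotonicity. In particular, $x'\le a^{(n)}$ whenever $a\le x<a^{(n)}$.

Let $T$ be ZFC without the power set axiom (with collection), together with "$\mathcal P(\omega)$ exists". A *model* is a countable ω-model of $T$, possibly ill-founded. A *code* for a model is a real coding its elementary diagram. Every real lies in a model, since $H(\mathfrak c^+)\models T$.

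The reals of a model, or of a set-generic extension of a model, are closed under $\oplus$ and downward closed under $\le_h$. This is because such a structure contains the true jump hierarchies along the true well-orderings it contains. So "$x\in M$" makes sense for a degree $x$.

The next two lemmas are standard. We include proofs for the sake of the bounds. The first is the Gandy–Kreisel–Tait omitting types argument.

**Lemma 1.** Let $C$ be a real, and let $(D_n)$ be a finite or infinite sequence of reals with $D_n\not\le_h C$. Some model contains $C$, contains no $D_n$, and has a code recursive in $\mathcal O^C\oplus\bigoplus_nD_n$.

*Proof.* Add Henkin constants and a constant for $C$. Call a finite set of sentences *good* if it holds in a model in which the latter constant denotes $C$. Goodness is $\Sigma^1_1(C)$, so $\mathcal O^C$ decides it.

A good set has good enlargements that decide a given sentence, that supply a Henkin witness, and that declare a given constant either to lie outside $\omega$ or to equal a particular numeral.

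Given a constant $c$ and a number $n$, it also has a good enlargement saying either that $c$ is not a real or that $c(k)\ne D_n(k)$ for a particular $k$. Otherwise $D_n(k)=i$ would hold exactly when adding "$c(k)=i$" preserves goodness. The graph of $D_n$ would then be $\Sigma^1_1(C)$, giving $D_n\le_hC$.

Meet all these requirements in turn and take the Henkin model. ∎

**Lemma 2.** Let $\mathcal C$ and $\mathcal Y$ be finite sets of degrees $\le b$, with $c'\le b$ for all $c\in\mathcal C$. Let $z_1,\dots,z_k$ be any degrees. There are degrees $g_1,\dots,g_k$ such that, for all $i$, all $c\in\mathcal C$ and all $d\in\mathcal Y$:

- (a) $g_i\vee b=z_i\vee b$;
- (b) if $d\le c\vee g_1\vee\dots\vee g_k$, then $d\le c$;
- (c) $g_i\not\le c\vee\bigvee_{j\ne i}g_j$.

*Proof.* For each $c\in\mathcal C$, Lemma 1 gives a model $M_c\ni c$ that omits every $d\in\mathcal Y$ with $d\not\le c$ and has a code of degree $\le b$. Fix a real in each degree of $\mathcal Y$. Consider these subsets of the Cohen forcing $(2^{<\omega})^k$:

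- the dense sets belonging to some $M_c$;
- for each name $\dot X\in M_c$ for a real and each fixed real $D\notin M_c$, the set of conditions forcing $\dot X(n)\ne D(n)$ for some $n$.

Sets of the second kind are dense. Otherwise some condition would decide every value of $\dot X$ in agreement with $D$, putting $D$ in $M_c$. List all these sets as $E_0,E_1,\dots$, hyperarithmetically in $b$.

Hyperarithmetically in $b$, choose strings $\sigma_{i,n}$ such that, for every $n$ and all bits $\epsilon_{i,j}$, the tuple
$$(\sigma_{i,0}\,\epsilon_{i,0}\,\sigma_{i,1}\cdots\epsilon_{i,n-1}\,\sigma_{i,n})_{i\le k}$$
extends a member of $E_n$. At stage $n$ there are finitely many choices of bits, and we handle them successively by lengthening the $\sigma_{i,n}$.

Take $Z_i$ of degree $z_i$, and let $g_i$ be the degree of $G_i=\sigma_{i,0}Z_i(0)\sigma_{i,1}Z_i(1)\cdots$. Then (a) is clear. The $G_i$ are mutually Cohen generic over $M_c$, which gives (c). The extension $M_c[G_1,\dots,G_k]$ omits every $d\in\mathcal Y$ with $d\not\le c$, which gives (b). ∎

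Take $\mathcal C=\{a\}$, $\mathcal Y=\{a'\}$, $b=a'$, $k=1$, $z_1=d$ and $v=a\vee g_1$. By (1) we recover the classical hyperjump inversion theorem (see [T]):
$$a'\le d\quad\Longrightarrow\quad\exists v\ \ (a\le v,\ \ a'\not\le v,\ \ v'=d).\tag{2}$$

## 3. A coding lemma

**Lemma 3.** Let $\mathcal M$ be a countable family of models, $\mathcal Y$ a countable set of reals, and $\tau$ a function from a countable set of reals to the reals. Let $\mathcal X$ consist of $\operatorname{dom}\tau$ and the reals of the models in $\mathcal M$. Suppose that for every $M\in\mathcal M$:

- (i) the restriction of $\tau$ to the reals of $M$ belongs to $M$;
- (ii) every $A\in\mathcal X\setminus M$ has an initial segment $\sigma$ such that, if $B\in M\cap\operatorname{dom}\tau$ extends $\sigma$, then $A\in\operatorname{dom}\tau$ and $\tau(A)=\tau(B)$.

Then there is a real $G$ such that:

- (a) $\tau(X)\le_T X\oplus G$ for all $X\in\operatorname{dom}\tau$;
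- (b) $D\not\le_h C\oplus G$ whenever $C\in M\in\mathcal M$ and $D\in\mathcal Y\setminus M$.

If $\mathcal M$, $\mathcal Y$ and $\tau$ are finite, then $G$ can be taken arithmetical in the join of codes for the models and the reals occurring in $\mathcal Y$ and $\tau$.

Note that (ii) is automatic when $M\cap\operatorname{dom}\tau$ is finite.

*Proof.* For $X\in\operatorname{dom}\tau$, let $L(X)\subseteq\omega$ be the set of codes of finite initial segments of $\tau(X)$. Every infinite subset of $L(X)$ computes $\tau(X)$. For other $X$ put $L(X)=\emptyset$.

A *condition* is a pair $(s,F)$, where $s$ is a finite partial function from $2^{<\omega}$ to $2$ and $F\subseteq\mathcal X$ is finite. Write $N(t,s)=t^{-1}(1)\setminus s^{-1}(1)$. Put $(t,E)\le(s,F)$ if $t\supseteq s$, $E\supseteq F$, and
$$X\in F\ \text{ and }\ X{\restriction}n\in N(t,s)\quad\Longrightarrow\quad n\in L(X).$$
We build a descending sequence of conditions $p_0\ge p_1\ge\cdots$ and let $G:2^{<\omega}\to2$ be the union of their first coordinates. We can make $G$ total, since a new string may always receive the value $0$.

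*Coding.* Put each $X\in\operatorname{dom}\tau$ into the second coordinate at some stage. Given $(s,F)$ and a large enough $n\in L(X)$, the string $X{\restriction}n$ lies outside $\operatorname{dom}s$ and is not an initial segment of any other member of $F$. So it may receive the value $1$. Do this infinitely often. Then $\{n:G(X{\restriction}n)=1\}$ is infinite and almost contained in $L(X)$, which gives (a).

*Restriction to a model.* Fix $M\in\mathcal M$. By (i), the conditions with $F\subseteq M$ form a partial order $\mathbb P_M\in M$. For $p=(s,F)$ put $p^M=(s,F\cap M)$. This map preserves order.

Fix $p=(s,F)$ and list $F\setminus M$ as $\vec A=(A_1,\dots,A_k)$. Choose $\sigma_i$ for $A_i$ as in (ii). Let $L_i=L(A_i)$ if some member of $M\cap\operatorname{dom}\tau$ extends $\sigma_i$, and let $L_i=\emptyset$ otherwise. Then $L_i\in M$, and
$$L(B)\subseteq L_i\subseteq L(A_i)\quad\text{for every real }B\in M\text{ extending }\sigma_i .$$

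Let $K$ be the compact space of tuples $\vec B$ such that $B_i$ extends $\sigma_i$ for each $i$. For $q=(t,E)\le p^M$ in $\mathbb P_M$, define the clopen set
$$S_q=\{\vec B\in K:\ \forall i\,\forall n\ (B_i{\restriction}n\in N(t,s)\Rightarrow n\in L_i)\}.$$
We make three observations.

1. If $\vec A\in S_q$, then $(t,E\cup F)$ extends $p$ and its restriction to $M$ is $q$.
2. For $\vec B\in K\cap M$, put $p_{\vec B}=(s,(F\cap M)\cup\{B_1,\dots,B_k\})$. Then $\vec B\in S_q$ for every $q\le p_{\vec B}$ in $\mathbb P_M$.
3. A family of clopen sets that is coded in $M$ and covers $K\cap M$ also covers $K$. Indeed, compactness in $M$ gives a finite subfamily covering $K\cap M$, and $K\cap M$ is dense in $K$.

*Genericity.* Let $\mathcal E\in M$ be dense in $\mathbb P_M$. By observation 2, the sets $S_q$ with $q\in\mathcal E$ and $q\le p^M$ cover $K\cap M$. By observation 3, one of them contains $\vec A$. By observation 1, $p$ has an extension whose restriction to $M$ lies in $\mathcal E$.

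*Omitting reals.* Let $\dot X\in M$ be a $\mathbb P_M$-name for a real, and let $D\in\mathcal Y\setminus M$. We claim that some $q\le p^M$ with $\vec A\in S_q$ forces $\dot X(n)\ne D(n)$ for some $n$.

Consider the sets $S_q\cap S_r$, where $q,r\le p^M$ force different values for some $\dot X(n)$. If these sets cover $K\cap M$, then one of them contains $\vec A$, and the corresponding $q$ or $r$ works.

Otherwise take $\vec B\in K\cap M$ in none of them. By observation 2, no two extensions of $p_{\vec B}$ disagree about a value of $\dot X$. So $p_{\vec B}$ decides every value of $\dot X$. The resulting real lies in $M$ and hence differs from $D$. Since $S_{p_{\vec B}}=K$, the condition $q=p_{\vec B}$ works. This proves the claim, and observation 1 again gives a corresponding extension of $p$.

Interleave these countably many requirements. For each $M$, the conditions $p_n^M$ generate an $M$-generic filter. The generic extension contains $G$ and no member of $\mathcal Y\setminus M$, which gives (b).

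In the finite case, the ordering and the requirements are uniformly arithmetical in the given data. At each step we take the first extension that works. ∎

**Proposition 4.** Suppose $a<b$ and $x'\le b$ whenever $a\le x<b$. Let $P$ be a finite subsemilattice of $[a,b]$ containing $a$ and $b$. Every finite almost end extension $V$ of $P$ embeds in $[a,b]$ over $P$.

*Proof.* Put $\Omega=V\setminus P$. Apply Lemma 2 with $\mathcal C=P\setminus\{b\}$, $\mathcal Y=P$ and all $z_t=0$ to obtain degrees $g_t\le b$ for $t\in\Omega$. For $v\in V$ put
$$c_v=v_*\vee\bigvee\{g_t:t\in\Omega,\ t\le v\}.$$
Then $c_p=p$ for $p\in P$, and $v\mapsto c_v$ is monotone. If $u\not\le v$, then $c_u\not\le c_v$, by Lemma 2(b) when $u\in P$ and by Lemma 2(c) when $u\in\Omega$.

For $v\in\Omega$ we have $a\le c_v<b$, so $c_v'\le b$. By Lemma 1, choose a model $M_v\ni c_v$ that omits $c_u$ for all $u\not\le v$ and has a code of degree $\le b$.

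For $(u,w)\in V^2$, choose pairwise distinct reals $X_{u,w}$ of degree $c_u\vee c_w$. Let $\tau(X_{u,w})$ be a real of degree $c_{u\vee w}$. If $X_{u,w}\in M_v$, then $u,w\le v$, and so $\tau(X_{u,w})\in M_v$. Thus Lemma 3 applies, with $\mathcal Y$ containing one real of each degree $c_u$. It gives a degree $g\le b$ such that
$$c_{u\vee w}\le c_u\vee c_w\vee g\quad(u,w\in V),\qquad c_u\le c_v\vee g\Rightarrow u\le v\quad(u\in V,\ v\in\Omega).$$

Put $f(p)=p$ for $p\in P$ and $f(v)=c_v\vee g$ for $v\in\Omega$. The map $f$ is monotone, because $b$ is the only element of $P$ above any element of $\Omega$. It reflects order, because $f(u)\le f(v)$ implies $c_u\le f(v)$ and hence $u\le v$. Finally, if $u$ or $w$ lies in $\Omega$, then
$$f(u)\vee f(w)\ge c_u\vee c_w\vee g\ge f(u\vee w).$$
So $f$ preserves joins. ∎

## 4. Extensions that preserve the hyperjump

We first embed semilattices with a distinguished chain, sending the chain to the iterated hyperjumps. The induction passes from the degrees above $a'$ to the degrees above $a$. For this it needs embeddings of a special form.

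Call a map $f$ from a finite semilattice $U$ to $\mathcal D$ **split over $a$** if there are finitely many degrees $z_i$ $(i\in K)$ and a map $s:U\to\mathcal P(K)$ such that
$$s(0)=\emptyset,\qquad s(u\vee v)=s(u)\cup s(v),\qquad f(u)=a\vee\bigvee_{i\in s(u)}z_i .$$

**Lemma 5.** Let $U$ be a finite semilattice, let $0\ne e\in U$, and put $H=\{u:u\ge e\}$. Suppose that:

- $y:U\to[a,a']$ preserves joins, $y(0)=a$, $y^{-1}(a')=H$, and $y$ is injective on $U\setminus H$;
- $h$ is an embedding of $H$ into the degrees $\ge a'$ that is split over $a'$.

Then some embedding $f$ of $U$ into the degrees $\ge a$ agrees with $y$ on $[0,e]$ and with $h$ on $H$. If $y$ is split over $a$, so is $f$.

*Proof.* Write $h(u)=a'\vee\bigvee_{i\in s(u)}z_i$, where $s(e)=\emptyset$. By (1), Lemma 2 applies to these $z_i$ with $b=a'$, $\mathcal C=y(U\setminus H)$ and $\mathcal Y=y(U)$. Using the resulting $g_i$, put
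$$f(u)=y(u)\vee\bigvee_{i\in s(u\vee e)}g_i .$$
This map preserves joins, agrees with $y$ on $[0,e]$, and is split over $a$ if $y$ is. By Lemma 2(a),
$$f(u)\vee a'=h(u\vee e).$$
In particular, $f$ agrees with $h$ on $H$.

Suppose $f(u)\le f(v)$. If $v\in H$, then $h(u\vee e)\le h(v)$, so $u\le v$. If $v\notin H$, then Lemma 2(b) gives $y(u)\le y(v)$. Hence $y(u\vee v)=y(v)\ne a'$, and injectivity gives $u\vee v=v$. ∎

**Lemma 6.** Let $U$ be a finite semilattice with a chain $0=e_0<\dots<e_N=1_U$, and let $a$ be a degree. There is an embedding $f$ of $U$ into the degrees $\ge a$ that is split over $a$ and satisfies $f(e_j)=a^{(j)}$ for all $j$.

*Proof.* We use induction on $N$, for all $a$ at once. The case $N=0$ is trivial.

For $N\ge1$, put $H=\{u:u\ge e_1\}$ and $K=U\setminus H$. The induction hypothesis gives an embedding $h$ of $H$, split over $a'$, with $h(e_j)=a^{(j)}$ for $j\ge1$.

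Proposition 4, with $P=\{a,a'\}$, gives an embedding $\eta:\mathcal P(K)\to[a,a']$ with $\eta(K)=a'$. Put
$$s(u)=\{t\in K:u\not\le t\},\qquad y(u)=\eta(s(u)).$$
Then $y$ is split over $a$, with $z_t=\eta(\{t\})$. We have $s(u)=K$ exactly when $u\in H$. For $v\in K$, the inclusion $s(u)\subseteq s(v)$ implies $v\notin s(u)$, that is, $u\le v$. So Lemma 5 applies with $e=e_1$ and gives $f$. ∎

A **jump diagram** is a finite semilattice $F$ with a partial function $J:F\to F$ and a monotone surjection $r:F\to\{0,\dots,N-1\}$, called the *rank*. We require that $J(0)$ is defined and that
$$J(u)\le w\iff u\le w\ \text{ and }\ r(u)<r(w)\qquad(u\in\operatorname{dom}J,\ w\in F).\tag{3}$$
A **realization** of $F$ is an embedding $f:F\to\mathcal D$ such that $f(J(u))=f(u)'$ for $u\in\operatorname{dom}J$, and $f(u)\preceq f(v)$ exactly when $r(u)\le r(v)$.

By Spector's criterion, every finite subsemilattice of $\mathcal D$ containing $0$ and $0'$ is a jump diagram. Take $J$ to be the hyperjump wherever its value lies in the subsemilattice, and let $r$ number the values of $\rho$ in increasing order.

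**Theorem 7.** Let $F$ be a jump diagram. Let $P$ be a subsemilattice of $F$ with greatest element $J(0)$, such that $P\setminus\{J(0)\}$ is downward closed in $F$. Every embedding $P\to I$ sending $J(0)$ to $0'$ extends to a realization of $F$.

*Proof.* We enlarge $F$ so that $J$ is given by joins with the members of a chain. Let $U$ consist of $(1_F,N)$ and all pairs $(u,j)$ with $u\in F$ and $r(u)\le j<N$ that satisfy
$$v\in\operatorname{dom}J,\ \ v\le u,\ \ r(v)<j\quad\Longrightarrow\quad J(v)\le u.\tag{4}$$
Order $U$ coordinatewise. The finite semilattice $F$ is a lattice, and $U$ is closed under coordinatewise meets and has a greatest element. So $U$ is a lattice.

By (3), $\iota(u)=(u,r(u))$ belongs to $U$. For $(w,l)\in U$ we have $\iota(u)\le(w,l)$ exactly when $u\le w$. Hence $\iota$ is an embedding of semilattices.

For $j\le N$, let $e_j$ be the least element of $U$ whose second coordinate is at least $j$. Then $e_j\le(w,l)$ exactly when $j\le l$. Every $l\le N$ occurs as a second coordinate, so $0=e_0<\dots<e_N=1_U$.

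Let $u\in\operatorname{dom}J$ and $(w,l)\in U$. By (3) and (4), $J(u)\le w$ holds exactly when $u\le w$ and $r(u)<l$. Therefore
$$\iota(J(u))=\iota(u)\vee e_{r(u)+1}.\tag{5}$$
In particular, $\iota(J(0))=e_1$.

Put $H=\{x\in U:x\ge e_1\}$, and let $V$ be the quotient semilattice of $U$ in which $H$ is collapsed to one point. Every element of $U\setminus H$ has the form $(u,0)=\iota(u)$. So $V$ is an almost end extension of the image of $P$. By Proposition 4, the given embedding of $P$ extends to an embedding $V\to I$. Let $y:U\to I$ be its composition with the quotient map.

Lemma 6 gives an embedding $h$ of $H$, split over $0'$, with $h(e_j)=0^{(j)}$ for $j\ge1$. Apply Lemma 5 to $y$ and $h$. We obtain an embedding $f:U\to\mathcal D$ with $f(e_j)=0^{(j)}$ for all $j$, such that $f\iota$ extends the given embedding of $P$.

Let $u\in F$ and $j=r(u)$. Then $0^{(j)}\le f\iota(u)$ and $0^{(j+1)}\not\le f\iota(u)$. By (1), $\rho(f\iota(u))=\rho(0^{(j)})$, so $f\iota$ respects $\preceq$. If $u\in\operatorname{dom}J$, then (1) and (5) give
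$$f\iota(u)'=f\iota(u)\vee0^{(j+1)}=f\iota(J(u)).$$
Thus $f\iota$ is the required realization. ∎

## 5. Decidability

### 5.1 Eliminating the hyperjump and the unbounded quantifiers

Fix the quantifier-free part $\varphi(\bar R,\bar x,\bar y)$ of a bounded sentence. Let $S$ consist of $0$, $0'$, the variables $\bar x,\bar y$, and all subterms of $\varphi$.

A *valuation* is a jump diagram $F$ with $|F|\le2^{|S|}$, together with a map $\nu:S\to F$. We require that $\nu$ respects $0$ and $\vee$, that $\nu(t')=J(\nu(t))$ whenever $t'\in S$, and that $\nu(x_i)\le J(0)$. Up to isomorphism there are finitely many valuations, and they can be listed effectively. A valuation assigns a truth value to every atom of $\varphi$ that does not involve $\bar R$.

**Lemma 8.** From $\varphi$ one can compute a universal formula $\theta(\bar R,\bar x)$ in $\{\le,\vee,0,1,\bar R\}$ such that, for all $\bar x\in I$ and all relations $\bar R$ on $I$,
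$$\mathcal D\models\forall\bar y\,\varphi\iff I\models\theta .$$

*Proof.* For each valuation $(F,\nu)$, take variables $w_u$ for $u\le J(0)$. Form $\varphi^\nu$ from $\varphi$ as follows. Replace each atom not involving $\bar R$ by its truth value. Replace $R_i(t_1,\dots,t_k)$ by $R_i(w_{\nu(t_1)},\dots,w_{\nu(t_k)})$ if all $\nu(t_j)\le J(0)$, and by "false" otherwise.

Let $\chi_{F,\nu}$ be the quantifier-free formula saying that:

- $u\mapsto w_u$ is an embedding of $[0,J(0)]$ sending $J(0)$ to $1$;
- $x_i=w_{\nu(x_i)}$ for each $i$;
- $\varphi^\nu$ fails.

If some $\bar y\in\mathcal D$ falsifies $\varphi$, then the values of the terms in $S$ generate a semilattice of size at most $2^{|S|}$. This gives a valuation for which $I\models\exists\bar w\,\chi_{F,\nu}$.

Conversely, suppose $I\models\chi_{F,\nu}(\bar w)$. Theorem 7, with $P=[0,J(0)]$, extends $u\mapsto w_u$ to a realization $f$ of $F$. The tuple $f(\nu(\bar y))$ falsifies $\varphi$.

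So let $\theta$ be the conjunction of the formulas $\forall\bar w\,\neg\chi_{F,\nu}$, put in prenex form. ∎

### 5.2 Deciding the relation quantifiers

Write $[n]=\{1,\dots,n\}$. A surjection $\pi:[n]\to[l]$ is *rigid* if $\min\pi^{-1}(1)<\dots<\min\pi^{-1}(l)$. Rigid surjections are closed under composition.

**Graham–Rothschild theorem** [GR]. For all $l\le n$ and all $c$ there is $N$ with the following property. For every $c$-colouring of the rigid surjections $[N]\to[l]$, there is a rigid $\gamma:[N]\to[n]$ such that all maps $\pi\circ\gamma$, with $\pi:[n]\to[l]$ rigid, have the same colour.

By repeated application, one $N$ and one $\gamma$ can serve for all $l\le n$ at once.

Let $P$ be a finite semilattice with $0\ne1$. Put
$$\Lambda=P\setminus\{1\},\qquad\Sigma=\mathcal P(\Lambda),\qquad\hat p=\{q\in\Lambda:p\not\le q\}.$$
The map $p\mapsto\hat p$ embeds $P$ in $(\Sigma,\cup)$.

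Let $B_n$ be the disjoint union of $\Lambda$ and the set $\Sigma^n$ of words of length $n$. Identify $1\in P$ with the constant word with letter $\hat1=\Lambda$. Define joins as follows:

- elements of $P$ are joined as in $P$;
- words are joined by coordinatewise union;
- for $p\in\Lambda$ and a word $w$, the join $p\vee w$ is the word $i\mapsto\hat p\cup w(i)$.

Then $B_n$ is an almost end extension of $P$. A surjection $\pi:[n]\to[l]$ induces an embedding $\pi^*:B_l\to B_n$ over $P$, given on words by $w\mapsto w\circ\pi$.

**Lemma 9.** Every finite almost end extension $V$ of $P$ embeds in some $B_n$ over $P$.

*Proof.* We may assume $V\setminus P=\{t_1,\dots,t_n\}$ is nonempty. For $q\in\Lambda$, let $w_{i,q}=t_i$ if $q=(t_i)_*$, and let $w_{i,q}=q$ otherwise. Put
$$\phi_i(v)=\{q\in\Lambda:v\not\le w_{i,q}\}.$$
Each $\phi_i:V\to\Sigma$ preserves joins, and $\phi_i(p)=\hat p$ for $p\in P$.

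Fix $\Lambda$ pointwise, and send $v\in V\setminus\Lambda$ to the word $(\phi_1(v),\dots,\phi_n(v))$. Since $V\setminus\Lambda$ is upward closed, this map preserves joins. If $u,v\in V\setminus\Lambda$ and $u\not\le v$, then $v=t_i$ for some $i$, and $(t_i)_*\in\phi_i(u)\setminus\phi_i(v)$. So the map is injective. ∎

The $i$th *column* of a tuple from $B_n$ is the list of the $i$th letters of those entries that are words. A $k$-tuple from $B_l$ is *reduced* if its $l$ columns are distinct, which forces $l\le|\Sigma|^k$. By listing the distinct columns in order of first occurrence, we can write every tuple uniquely as $\pi^*\bar a$ with $\pi$ rigid and $\bar a$ reduced. Call $\bar a$ its *pattern*.

A *scheme* assigns to each $R_i$ a set of patterns of the arity of $R_i$. There are finitely many schemes. A scheme interprets the $R_i$ on every $B_n$: a tuple satisfies $R_i$ if its pattern lies in the assigned set. For rigid $\pi$, the map $\pi^*$ preserves patterns, so it is an embedding of the expanded structures.

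**Proposition 10.** Let $b$ be as in Theorem D, and let $\psi$ be quantifier-free in $\{\le,\vee,0,1,\bar R\}$. Let $k$ bound $m$ and the arities of the $R_i$. The following are equivalent.

1. $[0,b]\models\exists\bar R\,\exists\bar x\,\forall y_1\dots\forall y_m\,\psi$.
2. There are a finite semilattice $P$ with $0\ne1$, generated by $0$, $1$ and a tuple $\bar x$, and a scheme, such that $B_{n_0}\models\forall\bar y\,\psi$ for $n_0=|\Sigma|^k$.

*Proof.* (1⇒2) Take witnesses $\bar R,\bar x$, and let $P$ be generated by $0$, $b$ and $\bar x$. Choose $N$ by the Graham–Rothschild theorem for $n_0$ and all $l\le n_0$, with one colour for each expansion of $B_l$ by relations $\bar R$.

By Proposition 4, embed $B_N$ in $[0,b]$ over $P$, and pull the relations back to $B_N$. Colour each rigid $\pi:[N]\to[l]$ by the expansion of $B_l$ obtained by pulling back along $\pi^*$. Take a homogeneous $\gamma:[N]\to[n_0]$, and pull the relations back to $B_{n_0}$ along $\gamma^*$.

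Since $(\pi\circ\gamma)^*=\gamma^*\circ\pi^*$, the truth of $R_i(\pi^*\bar a)$ in $B_{n_0}$ does not depend on the rigid surjection $\pi$. So this expansion is given by a scheme. It satisfies $\forall\bar y\,\psi$, because universal formulas pass to substructures.

(2⇒1) Every $m$-tuple in any $B_n$ has the same pattern as some $m$-tuple in $B_{n_0}$. Both tuples are images of that pattern under embeddings of expanded structures that fix $P$. Hence every $B_n$ satisfies $\forall\bar y\,\psi$.

By the initial segment theorem, identify $P$ with a subsemilattice of which $[0,b]$ is an almost end extension. By Lemma 9, every finite subsemilattice $V$ with $P\subseteq V\subseteq[0,b]$ has an expansion satisfying $\forall\bar y\,\psi$. Any finitely many instances of $\psi$ involve only the elements of one such $V$. Propositional compactness now gives relations on all of $[0,b]$ satisfying $\forall\bar y\,\psi$. ∎

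**Proofs of Theorems A and D.** Condition 2 of Proposition 10 is decidable by a finite search and does not mention $b$. This proves Theorem D. Lemma 8 effectively converts any bounded sentence into an equivalent sentence of the form in Proposition 10, with $b=0'$. This proves Theorem A. ∎

## 6. Complexity: proof of Theorem B

Barnes's sentences are bounded sentences after a linear-time translation. So it suffices to prove the upper bound for bounded sentences without relation variables, and the lower bound for $I$.

### Upper bound

Consider $\exists\bar x\le0'\,\forall\bar y\,\varphi$, and let $S$ be as in Section 5.1. Let $P$ be a semilattice with $0\ne1$ generated by $0$, $1$ and $\bar x$. A *counterexample over $P$* is a valuation $(F,\nu)$ such that:

- $\varphi$ is false under $\nu$;
- $0,J(0),\nu(\bar x)$ generate a copy of $P$, corresponding to $0,1,\bar x$;
- this copy, less its greatest element, is downward closed in $F$.

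The sentence is true exactly when some $P$ has no counterexample. For if $\bar x$ is a witness, Theorem 7 shows that the semilattice generated by $0,0',\bar x$ has none. Conversely, if $P$ has none, the copy of $P$ from the initial segment theorem supplies a witness.

We can guess $P$ in exponential time. It remains to search for a counterexample in deterministic exponential time.

The *record* of a counterexample consists of the preorder $\nu(s)\le\nu(t)$ on $S$, the relative order of the ranks $r(\nu(s))$, and those values $\nu(s)$ that lie in $P$. A record has polynomial length. From $P$ and the record, form the lattice $F^*$ of all downward closed sets $A\subseteq S$ containing $0$ that obey these rules:

- if $s,t\in A$ and $s\vee t\in S$, then $s\vee t\in A$;
- if $s\in A$, $s'\in S$, and some member of $A$ has greater rank than $s$, then $s'\in A$;
- $A$ contains every $P$-valued term whose value is below the join of the values of the $P$-valued terms in $A$.

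For $w\in F$, the set $A_w=\{s:\nu(s)\le w\}$ lies in $F^*$. Put $\nu^*(s)=A_{\nu(s)}$, which depends only on the record. Put $J(\nu^*(s))=\nu^*(s')$ for $s'\in S$. Give each $A$ the greatest rank of its members, and renumber the ranks consecutively.

The first rule makes $\nu^*$ respect joins, and the second gives (3). So $(F^*,\nu^*)$ is a valuation, and it gives each atom of $\varphi$ the same truth value as $(F,\nu)$.

For $p\in P\setminus\{1\}$, every term in $A_p$ is $P$-valued. So by the third rule, every member of $F^*$ below $A_p$ is $A_q$ for some $q\in P$. The same rule, with downward closure when $p\vee q=1$, gives $A_p\vee A_q=A_{p\vee q}$. The map $p\mapsto A_p$ is injective because the values of terms generate $P$.

Thus $(F^*,\nu^*)$ is again a counterexample. It suffices to run through all possible records, build $F^*$, and test whether it is a counterexample. This takes exponential time.

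### Lower bound

The following problem, oracle 3-satisfiability, is NEXPTIME-complete [BFL]. The input is a Boolean formula $\beta(w_0,w_1,w_2,w_3,t_1,t_2,t_3)$, where each $w_j$ is a block of $n\ge1$ variables. The question is whether some $A:\{0,1\}^n\to\{0,1\}$ makes
$$\beta(w_0,w_1,w_2,w_3,A(w_1),A(w_2),A(w_3))$$
true for all $w_0,\dots,w_3$.

Use existential variables $g$, $d$ and $a_{i,\epsilon}$ for $i\in[n]$ and $\epsilon\in\{0,1\}$. Let $c$ abbreviate the join of all the $a_{i,\epsilon}$. Call $y$ an *address* if $y\le c$ and, for each $i$, exactly one of $a_{i,0},a_{i,1}$ is below $y$. An address determines a string $w(y)\in\{0,1\}^n$. Write an ∃∀ sentence of polynomial length saying that:

- $c\ne1$, and no $a_{i,\epsilon}$ is below the join of the others;
- for all addresses $y_0,\dots,y_3$, the formula $\beta$ holds when $w_j=w(y_j)$ and $t_j$ is the truth value of $d\le y_j\vee g$.

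Suppose the sentence holds in $I$. Then $y_w=\bigvee_ia_{i,w(i)}$ is an address with string $w$. Letting $A(w)$ be the truth value of $d\le y_w\vee g$ solves the instance.

Conversely, suppose $A$ solves the instance. Treat $g$, $d$ and the $a_{i,\epsilon}$ as symbols. Let $P$ be the lattice of sets of these symbols that contain $d$ whenever they include $\{g,a_{1,w(1)},\dots,a_{n,w(n)}\}$ for some $w$ with $A(w)=1$. Embed $P$ in $I$ by the initial segment theorem, and interpret each variable by its singleton.

Every degree below $c$ then corresponds to a set of symbols $a_{i,\epsilon}$. So the addresses are exactly the $y_w$, and $d\le y_w\vee g$ exactly when $A(w)=1$. Hence the sentence holds in $I$. ∎

## 7. Undecidability: proof of Theorem C

Given a finite set of tiles with horizontal and vertical compatibility relations, it is undecidable whether they tile $\mathbb Z^2$ (Berger [Be]). We reduce this problem to the ∃∀ theory of $(\mathcal D,\le,\vee,{}')$. A position in the grid will be represented by the pair $(\rho(v),\rho(v'))$ for a single degree $v$.

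Use existential variables $a$, $b$, $g$, and $g_t$ for each tile $t$. Define the quantifier-free formulas
$$\begin{aligned}
C(c):&\quad c\le b\ \wedge\ c'\not\le c\vee g,\\
\mathrm{Cell}(v,c,d):&\quad C(c)\wedge C(d)\ \wedge\ c'\le v\ \wedge\ c''\not\le v\ \wedge\ d'\le v'\ \wedge\ d''\not\le v'\ \wedge\ v''=b,\\
Q_t(v):&\quad b\le v\vee g_t .
\end{aligned}$$
Let $\Phi$ say that there are $a,b,g,(g_t)$ such that the following hold for all $c,d,v,w$.

- (T1) $C(a)$, and $C(c)\to C(c')$.
- (T2) $\mathrm{Cell}(v,c,d)\to\bigvee_tQ_t(v)$.
- (T3) $\mathrm{Cell}(v,c,d)\wedge\mathrm{Cell}(w,c',d)\to\neg(Q_s(v)\wedge Q_t(w))$, for each horizontally incompatible pair $(s,t)$.
- (T4) $\mathrm{Cell}(v,c,d)\wedge\mathrm{Cell}(w,c,d')\to\neg(Q_s(v)\wedge Q_t(w))$, for each vertically incompatible pair $(s,t)$.

We show that $\Phi$ holds exactly when there is a tiling.

### From $\Phi$ to a tiling

By (T1), $C(a^{(n)})$ holds for all $n$. In particular $a^{(n)}\le b$.

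Let $1\le m<n$. By (2), there is $w\ge a^{(n)}$ with $a^{(n+1)}\not\le w$ and $w'=b$. By (2) again, there is $v\ge a^{(m)}$ with $a^{(m+1)}\not\le v$ and $v'=w$. Then $\mathrm{Cell}(v,a^{(m-1)},a^{(n-1)})$ holds.

By (T2), choose a tile $t$ with $Q_t(v)$ and place it at $(m,n)$. By (T3) and (T4), this tiles the region $1\le m<n$ correctly. That region contains arbitrarily large squares, so compactness gives a tiling of $\mathbb Z^2$.

### From a tiling to $\Phi$

Fix a tiling. Let $a=0$, and let $b$ be any upper bound of all the $0^{(n)}$. Fix a real $O_n$ of degree $0^{(n)}$ for each $n$.

*Choosing $g$.* By Lemma 1, take a model $M_n$ that contains $O_n$, omits $O_{n+1}$, and has a code of degree $\le0^{(n+1)}$. For $n<k$, the model $M_k$ contains this code and hence all the reals of $M_n$.

Define $\tau$ on certain reals $X$ of degree $\le b$:

- if $X$ begins with the string $0^{n+1}1$ and $X\notin M_n$, put $\tau(X)=O_{n+1}$;
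- if $X$ begins with $1$ and lies in no $M_n$, let $\tau(X)$ be a fixed real of degree $b'$.

We check the hypotheses of Lemma 3 for $M_k$. Every real in $M_k\cap\operatorname{dom}\tau$ begins with $0^{n+1}1$ for some $n<k$. For these $n$, the model $M_k$ contains $O_{n+1}$ and the code of $M_n$. This gives (i).

For (ii), let $A\notin M_k$ have degree $\le b$, and let $\sigma$ be its initial segment ending at its first $1$. If some $B\in M_k\cap\operatorname{dom}\tau$ extends $\sigma$, then $\sigma=0^{n+1}1$ with $n<k$. Since $A\notin M_n$, we get $\tau(A)=O_{n+1}=\tau(B)$.

Apply Lemma 3 with $\mathcal Y=\{O_n:n\in\omega\}$. Every degree contains reals with any given finite beginning. So we obtain a degree $g$ such that, for all $n$ and all $c\le b$:

- $0^{(n+1)}\not\le0^{(n)}\vee g$;
- if $c\notin M_n$, then $0^{(n+1)}\le c\vee g$;
- if $c$ lies in no $M_n$, then $b'\le c\vee g$.

The first property gives $C(0^{(n)})$ for all $n$.

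Conversely, suppose $C(c)$. By the third property, $c$ lies in some $M_n$. So there is a greatest $j$ with $0^{(j)}\le c$, and (1) gives $c'=c\vee0^{(j+1)}$. Since $c'\not\le c\vee g$, the second property forces $c\in M_j$. Thus $c\le0^{(j+1)}$ and $c'=0^{(j+1)}$. This proves (T1).

*Choosing the $g_t$.* Call $v$ a *cell* if $\mathrm{Cell}(v,c,d)$ holds for some $c,d$. By the previous paragraph, $c'=0^{(m)}$ and $d'=0^{(n)}$ for some $m,n$. By (1),
$$\rho(v)=\rho(0^{(m)}),\qquad\rho(v')=\rho(0^{(n)}).$$
So $v$ determines the pair $(m,n)$, which we call its *position*. All cells lie strictly below $b$, so there are only countably many.

Comparable cells have the same position. Indeed, suppose $v\le w$ are cells with $\rho(v)<\rho(w)$ or $\rho(v')<\rho(w')$. In either case Spector's criterion gives $v''\le w'$. This is impossible, since $v''=b=w''$.

For each tile $t$, let $W_t$ be the set of cells whose position carries $t$. A cell $w\notin W_t$ lies above neither $b$ nor any member of $W_t$. For each such $w$, Lemma 1 gives a model that contains $w$ and omits $b$ and every member of $W_t$.

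Fix a real $B$ of degree $b$, and let $\tau_t$ send one real from each member of $W_t$ to $B$. None of the models just chosen meets $\operatorname{dom}\tau_t$, so Lemma 3 applies with $\mathcal Y=\{B\}$. It gives a degree $g_t$ such that, for every cell $v$,
$$b\le v\vee g_t\iff v\in W_t .$$
Thus $Q_t(v)$ says exactly that the position of $v$ carries the tile $t$. Conditions (T2)–(T4) follow, and $\Phi$ holds. ∎

These results leave open whether the unrestricted ∃∀ theory of $(\mathcal D,\le,\vee,0)$ with only a constant for $0'$ added is decidable.
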